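\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the entropy inequalities for stationary random manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lessa's inequalities $\frac12\ell^2\le h\le \ell v$ between the linear drift, entropy, and volume growth of an ergodic stationary random manifold. It uses no space of manifolds with paths, no subadditive ergodic theorem, and no large time heat kernel estimate. It also improves the lower bound to the sharp one, $2\ell^2\le h$, for all stationary random manifolds. In a separate section we recover the entropy criterion for the Liouville property.
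\end{abstract}

\section*{Introduction}

The entropy theory of Brownian motion was initiated by Kaimanovich for covers of compact manifolds and for foliations (see \cite{Kai86} and \cite{Kai88}). Lessa placed both cases in the framework of stationary random manifolds. His main result \cite[Theorem 2.15]{Les16} is that the entropy $h$, linear drift $\ell$, and volume growth $v$ of an ergodic stationary random manifold satisfy $\frac12\ell^2\le h\le\ell v$. For a recent application see \cite{GLLN26}.

Lessa's argument, the only one we know of in this generality, follows the scheme used for random walks (see \cite{Gui80}, \cite{BC12}, and \cite[Lemma 5.1]{CL16}). The lower bound is deduced from a Gaussian estimate with nearly optimal exponent, uniform over all large times. For the upper bound the difficulty is that $v$ is only a lower limit, so the displacement of Brownian motion has to be confined to a prescribed radius. Lessa builds a space of manifolds with paths, lifts the law of the manifold to it using rough path theory, proves that the lift is ergodic, and applies Kingman's theorem. Radial comparison and lower bounds for the hyperbolic heat kernel then control the entropy outside the ball.

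We dispense with all of these steps and prove, in Theorem \ref{main}, that
\[2\ell^2\le h\le \ell v.\]
The lower bound comes from one integration by parts. For the upper bound, Jensen's inequality shows that the entropy at time $t$ exceeds the logarithm of the volume of a ball by at most a constant times one plus the mean distance from Brownian motion to that ball. A second moment computation shows that this distance is small. Ergodicity is used once, in an elementary Hilbert space lemma.

The constant $2$ is optimal. It was obtained for covers of compact manifolds by Kaimanovich \cite{Kai86} in negative curvature and by Ledrappier \cite{Led10} in general. For stationary random manifolds, \cite[Section 3.3]{Les16} obtains it for reversible Brownian motion on Hadamard manifolds of pinched negative curvature, and leaves the general case open.

The ingredients are classical. Lemma \ref{nash} is Nash's comparison of the growth of entropy and first moment \cite{Nas58}, written with a cutoff; Kaimanovich and Ledrappier use the corresponding Cauchy--Schwarz inequality on a boundary of the manifold. Lemma \ref{gibbs} is Gibbs' inequality for a suitable weight. Lemmas \ref{excess} and \ref{coboundary} combine the easy half of Kingman's argument with Gordin's martingale approximation \cite{Gor69} and F.~Riesz's proof of the mean ergodic theorem. Our contribution is to show that these suffice.

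Section 1 contains three estimates on a fixed manifold. In Section 2 we average them and complete the proof of the inequalities. Section 3, which is not needed for that proof, treats the Liouville property. Only definitions are assumed from \cite{Les16}.

\section{Entropy and displacement on a Riemannian manifold}

In this section the manifold is not random. After fixing notation we bound the entropy of the heat kernel from below (Lemma \ref{nash}) and from above (Lemmas \ref{gibbs} and \ref{excess}).

\subsection{Bounded geometry and the heat kernel}

Fix a dimension, a positive lower bound for the injectivity radius, and a bound for the curvature tensor and for each of its covariant derivatives. Let $\M$ be the set of isometry classes of complete connected pointed Riemannian manifolds $(M,o)$ obeying these bounds. We write $r(x)=d(o,x)$, $V_\rho=\vol B_\rho(o)$, and $z_+=\max(z,0)$.

Let $q_t(x,y)$ be the heat kernel of $\frac12\Delta$, and $P^tf(x)=\int q_t(x,y)f(y)\dd y$ the heat semigroup. The kernel is smooth and positive and $P^t1=1$ (see \cite{Gri09}). We need two standard estimates, both uniform over $\M$. By the volume comparison theorems of Bishop--Gromov and G\"unther (see \cite{Pet06}) there is $\kappa>0$ such that
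\begin{equation}\label{volume}
e^{-\kappa}\le V_1\le e^{\kappa},\qquad V_{\rho+u}\le e^{\kappa u}V_\rho\quad(\rho\ge1,\ u\ge0).
\end{equation}
By the Li--Yau upper bound (see \cite{LY86} or \cite[Theorem 1.2]{JLZ16}), for each compact interval $J\subset(0,\infty)$ there is $C_J$ such that
\begin{equation}\label{gauss}
q_t(x,y)\le C_J\,e^{-d(x,y)^2/C_J}\qquad(t\in J).
\end{equation}
This serves only to ensure integrability, and the dependence of $C_J$ on $J$ plays no role. Write $q=q_t(o,\cdot)$. Since $\sqrt z\log^2z$ is bounded near $0$, the function $q\,(1+r^2+\log^2q)$ also obeys a bound of the form \eqref{gauss}. Hence, by \eqref{volume},
\begin{equation}\label{moments}
\sup_{t\in J}\ \sup_{\M}\int q\,(1+r^2+\log^2q)<\infty,
\end{equation}
and the tails of these integrals are uniformly small. In particular
\[h_t=-\int q\log q\qquad\text{and}\qquad \ell_t=\int q\,r\]
are bounded functions on $\M$ for each $t>0$. Any function $f$ on $\M$ will also be regarded as a function on each manifold, by setting $f(x)=f(M,x)$.

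\subsection{A lower bound for entropy}

\begin{lemma}\label{nash}
For all $(M,o)\in\M$, $a\ge0$, and $T\ge1$ one has
\[a\ell_T-h_T\le a\ell_1-h_1+\frac{a^2}{8}(T-1).\]
\end{lemma}
\begin{proof}
Set $w=\log q+ar$ and $\chi=(1-r/R)_+$, where $R>0$. Then
\[\int q(w-1)=a\ell_t-h_t-1\qquad\text{and}\qquad\partial_t\big(q(w-1)\big)=\tfrac12w\Delta q.\]
The function $\chi^2w$ is Lipschitz with compact support, so we may integrate by parts. With $Z=\chi\nabla\log q$ and $W=a\chi\nabla r+2w\nabla\chi$ this gives
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\chi^2q(w-1)&=-\frac12\int\langle\nabla q,\nabla(\chi^2w)\rangle=-\frac12\int q\,\langle Z,Z+W\rangle\\
&\le\frac18\int q\,|W|^2\le\frac18\int q\Big(a+\frac{2|w|}{R}\Big)^2,
\end{align*}
where we used $|Z+W/2|^2\ge0$ and $|\nabla r|\le1$. Integrate over $t\in[1,T]$ and let $R\to\infty$, using \eqref{moments} and dominated convergence.
\end{proof}

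\subsection{An upper bound for entropy}

\begin{lemma}\label{gibbs}
Let $K=\kappa+1$. For all $(M,o)\in\M$, $t>0$, and $\rho\ge1$ one has
\[h_t\le\log V_\rho+K+K\int q_t(o,\cdot)\,(r-\rho)_+.\]
\end{lemma}
\begin{proof}
Set $\psi=e^{-K(r-\rho)_+}$. Splitting $M$ according to the integer part of $(r-\rho)_+$ and using \eqref{volume},
\[\int\psi\le\sum_{j\ge0}e^{-Kj}V_{\rho+j+1}\le e^\kappa V_\rho\sum_{j\ge0}e^{-j}\le e^KV_\rho.\]
The claim follows from Jensen's inequality $\int q\log(\psi/q)\le\log\int\psi$.
\end{proof}

The last term in Lemma \ref{gibbs} can be controlled when the mean length of a step is nearly constant, up to a term which telescopes.

\begin{lemma}\label{excess}
Let $(M,o)\in\M$ and $s>0$. Suppose that $\ell_s=L+g-P^sg+\eta$ on $M$, where $L$ is a constant and $g,\eta$ are bounded Borel functions. Then for all $n\ge1$,
\[\int q_{ns}(o,\cdot)\,(r-nL)_+\le C\sqrt n+\sum_{k=0}^{n-1}P^{ks}|\eta|(o),\]
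where $C$ depends only on $\M$, $s$, and an upper bound for $|g|$.
\end{lemma}
\begin{proof}
Let $o=X_0,X_1,\ldots,X_n$ be the Markov chain on $M$ with transition density $q_s$, and set
\[Y_k=d(X_k,X_{k+1})+g(X_{k+1})-g(X_k).\]
Given $X_0,\ldots,X_k$, the mean of $Y_k$ is $(\ell_s+P^sg-g)(X_k)=L+\eta(X_k)$. So the variables $D_k=Y_k-L-\eta(X_k)$ are orthogonal and $\|D_k\|_2\le\|Y_k\|_2$. By \eqref{moments} these norms are at most a constant $C'$ of the allowed kind, whence $\|\sum_{k<n}D_k\|_2\le C'\sqrt n$. The triangle inequality gives
\[\big(d(o,X_n)-nL\big)_+\le\Big|\sum_{k<n}D_k\Big|+2\sup|g|+\sum_{k<n}|\eta(X_k)|,\]
and we take expectations.
\end{proof}

\section{Entropy of stationary random manifolds}

In this section we recall the definitions from \cite{Les16}, extract the one consequence of ergodicity that we need (Lemma \ref{coboundary}), and prove the inequalities (Theorem \ref{main}).

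\subsection{Harmonic measures}

Give $\M$ the pointed Gromov--Hausdorff topology. The functions to be averaged are measurable for standard reasons. By the Cheeger--Gromov compactness theorem \cite[Chapter 10]{Pet06} a convergent sequence $M_i\to M$ in $\M$ converges smoothly, so the volume measures converge. The heat kernels then satisfy $q_t^{M_i}(x_i,y_i)\to q_t^M(x,y)$ whenever $x_i\to x$ and $y_i\to y$ \cite[Theorem 3.3]{AHT18}. As the tails in \eqref{moments} are uniformly small, $V_\rho$, $h_t$, and $\ell_t$ are continuous on $\M$, and $P^t$ preserves bounded continuous functions. By the monotone class theorem it preserves bounded Borel functions.

A probability $\mu$ on $\M$, with expectation $\E$, is \emph{harmonic} if
\[\E(P^tf)=\E(f)\]
for all $t>0$ and all bounded Borel $f$. It is \emph{ergodic} if it is extremal among harmonic probabilities. An (ergodic) \emph{stationary random manifold} is a random element of some $\M$ whose law is (ergodic and) harmonic.

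\begin{lemma}\label{coboundary}
Let $\mu$ be ergodic, $s,\epsilon>0$, and $f$ a bounded Borel function on $\M$. There are bounded Borel functions $g,\eta$ on $\M$ such that
\[f=\E(f)+g-P^sg+\eta\quad\text{everywhere, and}\quad\E|\eta|<\epsilon.\]
\end{lemma}
\begin{proof}
It suffices to show that $f-\E(f)$ lies in the closure in $L^2(\mu)$ of the space of functions $g-P^sg$ with $g$ bounded. This follows if every $u\in L^2(\mu)$ orthogonal to that space is constant.

By Jensen's inequality and harmonicity $P^s$ is a contraction of $L^2(\mu)$. So, by density of bounded functions, such a $u$ is orthogonal to $u-P^su$, and
\[\E\int q_s(o,x)\big(u(x)-u(o)\big)^2\dd x=2\,\E\big(u\,(u-P^su)\big)=0.\]
Since $q_s>0$, almost surely $u(x)=u(o)$ for almost every $x\in M$. Thus for $A=\{u>c\}$, any $t>0$, and any bounded Borel $\phi$,
\[\E(1_AP^t\phi)=\E\big(P^t(1_A\phi)\big)=\E(1_A\phi).\]
If $0<\mu(A)<1$, conditioning on $A$ and on its complement would therefore split $\mu$ into two distinct harmonic probabilities. Hence $\mu(A)\in\{0,1\}$ for every $c$, and $u$ is constant.
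\end{proof}

\subsection{Entropy, linear drift, and volume growth}

For a stationary random manifold set $H_t=\E(h_t)$ and $L_t=\E(\ell_t)$, and define
\[h=\lim_{t\to\infty}\frac{H_t}{t},\qquad\ell=\lim_{t\to\infty}\frac{L_t}{t},\qquad v=\liminf_{\rho\to\infty}\frac{\E(\log V_\rho)}{\rho}.\]
By \eqref{volume} one has $0\le v\le\kappa$. For completeness we include the usual proof that the two limits exist (compare \cite{KV83} and \cite{Les16}).

\begin{lemma}\label{limits}
The limits $h$ and $\ell$ exist and belong to $[0,\infty)$.
\end{lemma}
\begin{proof}
The triangle inequality gives $\ell_{s+t}\le\ell_s+P^s\ell_t$. So $L_t$ is subadditive, as well as non-negative and locally bounded, and Fekete's lemma applies.

Let $D(p\|p')=\int p\log(p/p')$ be the relative entropy of two probability densities. Expanding the logarithm,
\begin{equation}\label{information}
I_{s,t}:=\int q_s(o,x)\,D\big(q_t(x,\cdot)\,\|\,q_{s+t}(o,\cdot)\big)\dd x=h_{s+t}-P^sh_t.
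\end{equation}
By Jensen's inequality $D$ is non-negative, and does not increase when one Markov kernel is applied to both densities. So $I_{s,t}$ is non-negative and non-increasing in $t$, and the same holds for $\E(I_{s,t})=H_{s+t}-H_t$. Thus $H_t$ is non-decreasing and $H_{n+1}-H_n$ decreases to some $h\ge0$, which gives $H_t/t\to h$.
\end{proof}

\subsection{Inequalities}

\begin{theorem}\label{main}
Every ergodic stationary random manifold satisfies
\[2\ell^2\le h\le\ell v.\]
The first inequality holds without ergodicity.
\end{theorem}
\begin{proof}
Take expectations in Lemma \ref{nash}, divide by $T$, and let $T\to\infty$. This gives $a\ell-h\le a^2/8$, which for $a=4\ell$ is the first inequality.

For the second, fix $s,\epsilon>0$ and use Lemma \ref{coboundary} to write $\ell_s=L_s+g-P^sg+\eta$ with $\E|\eta|<\epsilon$. Note that $L_s>0$. For large $\rho$ let $n=\lfloor\rho/L_s\rfloor$, so that $(r-\rho)_+\le(r-nL_s)_+$. Lemmas \ref{gibbs} and \ref{excess} and harmonicity give
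\[H_{ns}\le\E(\log V_\rho)+K\big(1+C\sqrt n+n\epsilon\big),\]
with $C$ independent of $\rho$. Divide by $n$ and take the lower limit as $\rho\to\infty$. Since $\rho/n\to L_s$ we obtain
\[sh\le L_sv+K\epsilon.\]
Now let $\epsilon\to0$, divide by $s$, and let $s\to\infty$.
\end{proof}

\begin{corollary}
For an ergodic stationary random manifold $\ell\le v/2$ and $h\le v^2/2$. Moreover $h=0$ if and only if $\ell=0$.
\end{corollary}

A regular cover of a compact manifold, rooted uniformly in a fundamental domain, is stationary. So Theorem \ref{main} contains the inequality of \cite[Theorem A]{Led10}, which reads $\ell^2\le h$ there because the generator is $\Delta$.

\begin{example}
The hyperbolic plane of curvature $-k^2$, $k>0$, has $\ell=k/2$ and $v=k$, so $h=k^2/2$ and both inequalities are equalities. If $k$ is uniform on $\{1,2\}$ then $h=5/4>9/8=\ell v$, so the upper bound requires ergodicity.
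\end{example}

\section{The Liouville property}

Theorem \ref{main} is usually applied together with the entropy criterion \cite[Theorem 2.11]{Les16}, which we reprove in this section. The two lemmas correspond to Theorem 1.8 and Lemma 1.12 of that paper. We replace its analysis of tail $\sigma$-algebras by the Harnack inequality and a trace estimate.

Two more standard facts about $M\in\M$ are needed. By the Li--Yau Harnack inequality \cite[Theorem 2.2]{LY86}, for each $\tau>0$ there is $C$ such that every non-negative solution of $\partial_t\phi=\frac12\Delta\phi$ on $\R\times M$ satisfies
\begin{equation}\label{harnack}
\phi(t-\tau,x)\le C\phi(t,x)\qquad\text{for all }t,x.
\end{equation}
By \cite[Theorem 1.2]{JLZ16}, for each $t>0$ there is $C_t$ such that
\begin{equation}\label{twosided}
C_t^{-1}e^{-3d(x,y)^2/(5t)}\le q_t(x,y)\le C_t\,e^{-2d(x,y)^2/(5t)}\qquad\text{for all }x,y.
\end{equation}

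\subsection{Bounded solutions of the heat equation}

The following use of the Harnack inequality is of a well known type; see \cite{Mos19} for finer results on ancient solutions.

\begin{lemma}\label{eternal}
If $M\in\M$, every bounded solution $u$ of $\partial_tu=\frac12\Delta u$ on $\R\times M$ is independent of $t$.
\end{lemma}
\begin{proof}
Fix $\tau>0$, and let $w(t,x)=u(t+\tau,x)-u(t,x)$ and $b=\sup w$. Telescoping, and applying \eqref{harnack} to $b-w$,
\[nb-2\sup|u|\le\sum_{k=0}^{n-1}(b-w)(t-k\tau,x)\le(b-w)(t,x)\sum_{k=0}^{n-1}C^k.\]
For each $n$ the right side has infimum $0$ over $(t,x)$, so $b\le0$. The same applies to $-u$, hence $w=0$.
\end{proof}

\subsection{The entropy criterion}

Let $I_s$ be the decreasing limit, as $t\to\infty$, of the functions $I_{s,t}$ in \eqref{information}. It is bounded and Borel on $\M$.

\begin{lemma}\label{trace}
Let $(M,o)\in\M$. If the space $\mathcal H$ of bounded harmonic functions on $M$ has finite dimension $N$, then $I_s\le\log N$ for all $s>0$.
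\end{lemma}
\begin{proof}
Let $\nu_t=q_t(o,x)\dd x$, and let $Q_t$ denote $P^t$ viewed as a contraction from $L^2(\nu_{s+t})$ to $L^2(\nu_s)$. Its kernel is $k_t(x,y)=q_t(x,y)/q_{s+t}(o,y)$. For $t'>t$ one has $Q_{t'}=Q_tS$ with $S$ a contraction. So the operators $A_t=Q_tQ_t^*$ on $L^2(\nu_s)$ decrease, and converge strongly to an operator $A$ with $0\le A\le1$. By Jensen's inequality for the probability $k_t\dd\nu_s\dd\nu_{s+t}$,
\[e^{I_{s,t}}\le\iint\frac{q_s(o,x)\,q_t(x,y)^2}{q_{s+t}(o,y)}\dd x\dd y=\iint k_t^2\dd\nu_s\dd\nu_{s+t}=\tr A_t.\]
The trace is finite for $t\ge11s$. Indeed, by \eqref{twosided} and $d(o,y)^2\le7d(o,x)^2+\frac76d(x,y)^2$, the first integrand is then at most a constant times $e^{-(d(o,x)^2+d(x,y)^2)/(10t)}$, which is integrable by \eqref{volume}. Dominated convergence of the diagonal entries in an orthonormal basis gives $e^{I_s}\le\tr A$. It remains to show that $A$ has rank at most $N$.

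If $|f|\le1$ then $|Q_t^*f|\le1$, because $\int k_t(x,y)\dd\nu_s(x)=1$. So the functions $(\tau,x)\mapsto P^{t+\tau}Q_t^*f(x)$, defined for $\tau>-t$, are solutions of the heat equation bounded by $1$ which equal $A_tf$ at $\tau=0$. By interior parabolic estimates they converge locally smoothly, along a sequence $t\to\infty$, to a bounded solution on $\R\times M$. Lemma \ref{eternal} yields $Af\in\mathcal H$. Since bounded functions are dense in $L^2(\nu_s)$ and $\mathcal H$ is finite dimensional, the range of $A$ lies in $\mathcal H$.
\end{proof}

\begin{theorem}[Lessa]
Let $M$ be an ergodic stationary random manifold. If $h=0$ then almost surely every bounded harmonic function on $M$ is constant. If $h>0$ then almost surely these functions form an infinite dimensional space.
\end{theorem}
\begin{proof}
The proof of Lemma \ref{limits} shows that $\E(I_1)=h$. If $u$ is harmonic and $|u|\le1$ then $P^tu=u$, by stochastic completeness. Pinsker's inequality $\|p-p'\|_1^2\le2D(p\|p')$ applied in \eqref{information} therefore gives
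\[\int q_1(o,x)\big(u(x)-u(o)\big)^2\dd x\le2I_1.\]
This settles the case $h=0$.

By \eqref{information} one has $I_{n,t}=\sum_{k<n}P^kI_{1,t+n-1-k}$, and so $I_n=\sum_{k<n}P^kI_1$. Lemma \ref{coboundary} with $f=I_1$ and $s=1$ gives $\E|I_n-nh|\le2\sup|g|+n\epsilon$. Thus $I_n/n\to h$ in $L^1(\mu)$, and almost surely along a subsequence. If $h>0$ then $I_n$ is almost surely unbounded, and Lemma \ref{trace} concludes the proof.
\end{proof}

\end{document}
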